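\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Existence, Uniqueness and Regularity for the
Half-Harmonic Gradient Flow in General Target Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Wettstein's theorem on the half-harmonic gradient flow from $S^1$ into a closed manifold $N\subset\R^n$: global existence, uniqueness in the energy class, smoothness and convergence for small energy, and local existence and uniqueness for arbitrary energy. The main step is to show that an $H^{1/2}$-map with tension in $L^2$ belongs to $H^1$. We prove this without a change of gauge or three-term commutator estimates. Instead, we use that Poisson smoothing followed by projection to the tangent space is a contraction of both $L^1$ and $L^2$. The same step yields existence by time discretisation.
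\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Wettstein \cite{wettstein}, which carried his results on the half-harmonic gradient flow from spheres \cite{wettsteinsphere} to all closed target manifolds. We first recall the setting.

Let $N\subset\R^n$ be a smooth closed submanifold. For $p\in N$, let $P(p)$ be the orthogonal projection onto $T_pN$, and put $Q(p):=Id-P(p)$. Half-harmonic maps, introduced by Da Lio and Rivi\`ere \cite{dalioriv1}, are the critical points in $H^{1/2}(S^1;N)$ of
$$E(u):=\frac12\int_{S^1}|(-\Delta)^{1/4}u|^2dx .$$
The $L^2$-gradient flow of $E$ is
\begin{equation}\label{flow}
u_t+(-\Delta)^{1/2}u=Q(u)(-\Delta)^{1/2}u,\qquad u(0)=u_0 .
\end{equation}
A weak solution on $[0,T]$ is of \emph{energy class} if $u\in L^\infty([0,T];H^{1/2}(S^1;N))$ and $u_t\in L^2([0,T]\times S^1)$. The fractional gradient, recalled in Section 2, satisfies $\int_{S^1}|d_{1/2}u|^2dx=2E(u)$. For $0<R\le2\pi$ we measure concentration by
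$$e_R(u):=\sup\Big\{\int_I|d_{1/2}u|^2dx\ \Big|\ I\subset S^1\text{ an arc of length }R\Big\}.$$
For each $u\in H^{1/2}$, this quantity tends to $0$ as $R\to0$.

\begin{thm}\label{main}
There is $\eps>0$, depending only on $N$, with the following property. For every $u_0\in H^{1/2}(S^1;N)$ there are $T^*\in\,]0,\infty]$ and a solution $u\in C([0,T^*[\,;H^{1/2}(S^1;N))$ of \eqref{flow} such that:
\begin{itemize}
\item[(i)] $u\in C^\infty(]0,T^*[\,\times S^1)$. For all $T<T^*$, we have $u\in H^1([0,T]\times S^1;N)$ and
\begin{equation}\label{energy}
E(u(T))+\int_0^T\|u_t\|_{L^2}^2\,dt=E(u_0).
\end{equation}
\item[(ii)] Every energy class solution with initial datum $u_0$ and non-increasing energy agrees with $u$ as long as both are defined.
\item[(iii)] If $R$ is chosen so that $e_R(u_0)\le\eps^2/6$, then
$$T^*\ge\frac{\eps^4R}{36\,E(u_0)^2}.$$
\item[(iv)] If $\|(-\Delta)^{1/4}u_0\|_{L^2}\le\eps$, then $T^*=\infty$. Every energy class solution $v$ with initial datum $u_0$ and $\|(-\Delta)^{1/4}v(t)\|_{L^2}\le\eps$ for a.e.\ $t$ agrees with $u$. Moreover, there is $p\in N$ with $\|u(t)-p\|_{H^1(S^1)}\le Ce^{-t/3}$ for $t\ge1$.
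\end{itemize}
\end{thm}

This is \cite[Theorem 1.2]{wettstein}, with exponential convergence in place of weak convergence along a sequence. Two phrases in the original statement have been made precise. First, uniqueness in the energy class refers there to solutions whose energy stays small, see \cite[Theorem 4.2]{wettstein}. This is the class in (iv), and it contains all energy class solutions with $E(v(t))\le E(u_0)$.

Second, the existence time is said there to be bounded from below by the initial energy. The estimates behind this assertion, \cite[Lemmas 4.9 and 4.10]{wettstein}, also involve a radius at which the energy is locally small, and (iii) is a bound of that form. Appendix A shows that the local energy of \cite{wettstein} may be used in place of $e_R$. We do not prove a bound that is uniform over all data of bounded energy. By restarting the flow, such a bound is equivalent to the absence of blow-up in finite time. That question is raised in \cite{wettstein} directly after the theorem and is still listed as open in \cite{kms}.

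\medskip

The central difficulty in Theorem \ref{main} is the implication
\begin{equation}\label{key}
u\in H^{1/2}(S^1;N),\quad P(u)(-\Delta)^{1/2}u\in L^2\quad\Longrightarrow\quad u\in H^1 .
\end{equation}
It includes the continuity of weakly half-harmonic maps into general targets, proved in \cite{dalioriv2} and again in \cite{daliopigati,mazoschi} by means of antisymmetric potentials and a change of gauge. In \cite{wettstein}, \eqref{key} is obtained by adapting the gauge, commutator and Morrey estimates of \cite{daliopigati} and then inverting an operator on Triebel-Lizorkin spaces. Existence is a separate argument there. It uses maximal $L^p$-regularity, the inverse function theorem, a maximum principle to keep the solution in $N$, and approximation of the data.

Struwe \cite{struweplateau} later treated the flow by classical methods, through the harmonic extension to the disc. He assumes a parallelisable normal bundle, constructs solutions from a regularised flow and a hierarchy of higher order estimates, and proves uniqueness among partially regular solutions. His work also describes bubbling, which we do not consider, and is extended to other domains in \cite{rsw}. Wright \cite{wright} proved uniqueness in the energy class in Struwe's setting, including (ii), but he quotes \eqref{key} from \cite{wettstein}. The fixed point method of \cite{kochmelcher} and the thresholding scheme of \cite{kms} concern spheres.

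\medskip

Our main contribution is a direct proof of \eqref{key}. Since chords of $N$ are tangent up to a quadratic error, $g:=(-\Delta)^{1/2}u$ is integrable. Let $g_j$ be its Poisson regularisation at scale $2^{-j}$. The normal part of $g_j$ is quadratic in the oscillation of $u$. Up to a cubic error, the tangential part of $g_j$ arises from that of $g_{j+1}$ by smoothing once more and projecting. Both operations have norm at most one, so the errors just add up over the scales. Their sum can be absorbed because the energy is finite. This contraction argument, a discrete relative of Kato's inequality, replaces the gauge. We are not aware of an earlier use of it for this problem.

With \eqref{key} available, time discretisation gives an $H^1$-solution directly from rough data, and the constraint $u\in N$ holds by construction. One Gronwall estimate then gives uniqueness, the first gain of regularity and convergence in $H^1$.

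The remaining ideas are known. The use of local energies and Ladyzhenskaya's inequality comes from \cite{struwe}. Treating $u_t$ as a source term at fixed times is due to Rivi\`ere \cite{riv} and Freire \cite{freire}, and Lemma \ref{noconc} is a variant of arguments in \cite{rupflin,wright}. The chord estimate \eqref{chord} appears in \cite{daliopigati,mazoschi,wettstein} and is applied to differences of maps in \cite{coldmin}. Estimate \eqref{apriori} corresponds to \cite[Propositions 3.1 and 3.4]{struweplateau}, and \eqref{gain} is an elementary $L^2$-version of the estimate in \cite[Appendix E]{daliopigati} that is used for bootstrapping in \cite{wettstein}. The time discretisation was applied to spheres and homogeneous targets in \cite{ssw}. The sequence $c_j$ below is a frequency envelope in the sense of Tao \cite{tao}.

\medskip

Section 2 fixes notation and lists the textbook facts on which we rely. Section 3.1 treats the non-linearity. Section 3.2 proves \eqref{key} and uniqueness, Section 3.3 existence and smoothness, and Section 3.4 convergence. The appendix is not needed for Theorem \ref{main}.

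\section{Preliminaries}

We identify functions on $S^1=\R/2\pi\Z$ with periodic functions on $\R$ and write
$$\|w\|_q:=\|w\|_{L^q(S^1)},\qquad w':=\partial_xw,\qquad\delta_hw(x):=w(x+h)-w(x).$$
Unless stated otherwise, constants $C$ and those implicit in $\lesssim$ depend only on $N$ and on the exponents involved.

\subsection{Fractional Laplacian and Sobolev Spaces}

The operator $\Lambda:=(-\Delta)^{1/2}$ multiplies the Fourier coefficient $\hat w(k)$ by $|k|$. We set
$$\langle v,w\rangle:=\int_{S^1}\Lambda^{1/2}v\cdot\Lambda^{1/2}w\,dx,\qquad[w]^2:=\langle w,w\rangle=2E(w).$$
Thus $[w]\le\|\Lambda w\|_2=\|w'\|_2$. The semigroup $e^{-r\Lambda}$ is convolution over $\R$ with the Poisson kernel $K_r$, where
$$K_r(h)=\frac1\pi\,\frac r{r^2+h^2},\qquad\int_\R K_r\,dh=1,\qquad|\partial_rK_r|\le\frac{K_r}r .$$
For $j\ge0$, let $\Pi_j$ be the orthogonal projection in $L^2$ onto the frequencies $2^j\le|k|<2^{j+1}$. There are $2^{j+1}$ of them, so $\|\Pi_jw\|_\infty\lesssim2^{j/2}\|\Pi_jw\|_2$. H\"older's inequality and $|\hat w(k)|\le\|w\|_1$ give
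\begin{equation}\label{bernstein}
\|\Pi_jw\|_4\lesssim2^{j/4}\|\Pi_jw\|_2,\qquad\|\Pi_jw\|_2\lesssim2^{j/2}\|w\|_1 .
\end{equation}

We use three standard facts about Sobolev spaces, see \cite[Chapter 1]{lionsmagenes} and \cite[Chapter 13]{taylor}:
\begin{itemize}
\item[(S1)] The embedding $H^{1/2}(S^1)\subset L^2(S^1)$ is compact, and $H^1([0,T]\times S^1)\subset C([0,T];H^{1/2}(S^1))$.
\item[(S2)] On the unit interval, $\|w\|_{L^4}^2\lesssim\|w\|_{H^{1/4}}^2\lesssim\|w\|_{L^2}\|w\|_{H^{1/2}}$.
\item[(S3)] If $F$ is smooth and $\sigma\ge1$, then $w\mapsto F(w)$ maps bounded subsets of $H^\sigma(S^1)$ to bounded subsets of $H^\sigma(S^1)$.
\end{itemize}

\subsection{Fractional Gradients}

Let $d\mu(h):=dh/(2\pi h^2)$ on $\R$, and define
$$|d_{1/2}w|^2(x):=\int_\R|\delta_hw(x)|^2d\mu(h).$$
Up to a constant factor, this is the quantity used in \cite{wettstein}. Since $\int_\R|e^{ikh}-1|^2d\mu(h)=|k|$, Parseval's identity gives
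\begin{equation}\label{douglas}
\langle v,w\rangle=\int_{S^1}\int_\R\delta_hv\cdot\delta_hw\,d\mu(h)\,dx,\qquad\int_\R[\delta_hw]^2d\mu(h)=\|w'\|_2^2 .
\end{equation}
Given $0<R\le2\pi$, cut $S^1$ into arcs $I$ of length between $R/2$ and $R$. On each of them, (S2) rescales to
$$\int_I|w|^4\lesssim\int_I|w|^2\cdot\Big(\int_I\int_I\frac{|w(x)-w(y)|^2}{|x-y|^2}\,dx\,dy+\frac1R\int_I|w|^2\Big).$$
Summing over the arcs, we obtain Ladyzhenskaya's inequality in the form
\begin{equation}\label{lady}
\|w\|_4^4\lesssim\Big(\sup_{|I|=R}\int_I|w|^2dx\Big)\Big([w]^2+\frac1R\|w\|_2^2\Big).
\end{equation}

\section{The Half-Harmonic Gradient Flow with Values in a Closed Manifold}

\subsection{The Equation and its Normal Part}

The closest point projection $\pi_N$ is smooth near $N$, and $d\pi_N=P$ on $N$. We extend $\pi_N$, $P$ and $Q$ smoothly to $\R^n$. Taylor's formula for $\pi_N$ and the smoothness of $P$ give, for all $p,\tilde p\in N$,
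\begin{equation}\label{chord}
|Q(p)(\tilde p-p)|\lesssim|\tilde p-p|^2,\qquad|P(p)Q(\tilde p)|=|(P(p)-P(\tilde p))Q(\tilde p)|\lesssim|\tilde p-p| .
\end{equation}
For $u\in H^{1/2}(S^1;N)$, the distributions $P(u)\Lambda u$ and $Q(u)\Lambda u$ send $\varphi\in C^\infty(S^1;\R^n)$ to $\langle u,P(u)\varphi\rangle$ and $\langle u,Q(u)\varphi\rangle$ respectively. This gives the weak meaning of \eqref{flow}. The formulation with a fractional divergence in \cite{wettstein} is the same equation: its right-hand side is $\langle u,Q(u)\varphi\rangle$, written out by means of \eqref{douglas}, the product rule for $\delta_h$ and Taylor's formula for $\pi_N$.

An energy class solution is continuous in time with values in $L^2$, so $u(t)\in H^{1/2}(S^1;N)$ for every $t$. For a.e.\ $x$, the curve $u(\cdot,x)$ is absolutely continuous in $N$, so $P(u)u_t=u_t$. Testing \eqref{flow} with a countable dense set of functions $\varphi$, we see that it is equivalent to
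\begin{equation}\label{frozen}
P(u(t))\Lambda u(t)=-u_t(t)\quad\text{for a.e. }t .
\end{equation}

\begin{lem}\label{normal}
For $u\in H^{1/2}(S^1;N)$, the distribution $Q(u)\Lambda u$ is the function
$$\nu_u(x):=-2\int_\R Q(u(x))\,\delta_hu(x)\,d\mu(h).$$
It satisfies $P(u)\nu_u=0$ and $|\nu_u|\lesssim|d_{1/2}u|^2\in L^1$.
\end{lem}

\begin{proof}
The last two assertions follow from the definition and \eqref{chord}. Let $\psi:=Q(u)\varphi\in H^{1/2}\cap L^\infty$ and $\eta>0$. The substitution $(x,h)\mapsto(x+h,-h)$ in the term containing $\psi(x+h)$ gives
$$\int_{S^1}\int_{|h|>\eta}\delta_hu\cdot\delta_h\psi\,d\mu\,dx=-2\int_{S^1}\int_{|h|>\eta}Q(u)\delta_hu\cdot\varphi\,d\mu\,dx .$$
Now let $\eta\to0$, using dominated convergence on both sides.
\end{proof}

The next lemma fixes the number $\eps$ for the rest of the paper.

\begin{lem}\label{estimates}
There is $\eps=\eps(N)>0$ such that every $u\in H^1(S^1;N)$ with $e_R(u)\le\eps^2$ satisfies
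\begin{equation}\label{apriori}
\|u'\|_2^2\le2\|P(u)\Lambda u\|_2^2+E(u)/R .
\end{equation}
Moreover, for every $\sigma\ge1$ and every $u\in H^\sigma(S^1;N)$,
\begin{equation}\label{gain}
\|\nu_u\|_{H^{\sigma-1/2}}\lesssim\|u'\|_2\,\|Q(u)\|_{H^\sigma}.
\end{equation}
\end{lem}

\begin{proof}
Put $w:=|d_{1/2}u|$. The triangle inequality in $L^2(\mu)$ gives $|\delta_yw|^2\le\int|\delta_y\delta_hu|^2d\mu(h)$, so $[w]\le\|u'\|_2$ by \eqref{douglas}. Lemma \ref{normal} and \eqref{lady} now yield, with $C_0=C_0(N)>0$,
$$\|u'\|_2^2-\|P(u)\Lambda u\|_2^2=\|\nu_u\|_2^2\le C\|w\|_4^4\le C_0\,e_R(u)\big(\|u'\|_2^2+E(u)/R\big).$$
This proves \eqref{apriori} with $\eps^2:=1/(2C_0)$.

For \eqref{gain}, put $A:=Q(u)$. Since $\nu_u=A\Lambda u$ and $Au'=0$,
$$\hat\nu_u(k)=\sum_{l\in\Z}\big(|l|-l\sgn k\big)\hat A(k-l)\hat u(l).$$
Only terms with $kl\le0$ contribute, and for these $|k-l|\ge|k|$. By Cauchy-Schwarz,
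$$|\hat\nu_u(k)|^2\lesssim\|u'\|_2^2\sum_{|m|\ge|k|}|\hat A(m)|^2 .$$
Multiply by $(1+|k|)^{2\sigma-1}$ and sum over $k$.
\end{proof}

\subsection{Uniqueness of Solutions}

\subsubsection{Uniqueness under Improved Regularity}

We call a solution on $[0,T]$ \emph{strong} if it lies in $H^1([0,T]\times S^1;N)$. By (S1), strong solutions are of energy class and continuous with values in $H^{1/2}$.

\begin{lem}\label{stability}
Any two strong solutions $u,v$ on $[0,T]$ satisfy, for $0\le s\le t\le T$,
$$\|u(t)-v(t)\|_2^2\le\|u(s)-v(s)\|_2^2\,\exp\Big(C\int_s^t\big(1+\|u'\|_2^2+\|v'\|_2^2\big)d\tau\Big).$$
\end{lem}

\begin{proof}
The difference $w:=u-v$ solves $w_t+\Lambda w=\nu_u-\nu_v$. By \eqref{chord},
$$|\nu_u\cdot w|=|\Lambda u\cdot Q(u)w|\lesssim|\Lambda u||w|^2,$$
and likewise for $v$. Put $b:=\|u'\|_2+\|v'\|_2$. Testing with $w$ and using \eqref{lady} with $R=2\pi$, we find
$$\frac12\frac d{dt}\|w\|_2^2+[w]^2\le Cb\|w\|_4^2\le Cb\|w\|_2\big([w]+\|w\|_2\big)\le[w]^2+C(1+b^2)\|w\|_2^2 .$$
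Gronwall's lemma gives the claim.
\end{proof}

\subsubsection{The Regularity Lemma: Contraction across Scales}

We now prove \eqref{key}. No smallness is assumed.

\begin{prop}\label{regularity}
Let $u\in H^{1/2}(S^1;N)$ and $f\in L^2(S^1;\R^n)$ satisfy $P(u)f=f$ and $P(u)\Lambda u=f$. Then $u\in H^1(S^1;N)$.
\end{prop}

\begin{proof}
We write $P,Q$ for multiplication by $P(u),Q(u)$. By Lemma \ref{normal},
$$g:=\Lambda u=f+\nu_u\in L^1,\qquad Pg=f .$$
It suffices to show that $\nu_u\in L^2$. For $j\ge0$, set
$$S_j:=e^{-2^{-j}\Lambda},\qquad g_j:=S_jg,\qquad a_j:=2^{j/2}\|\Pi_ju\|_2,\qquad c_j:=\sup_{k\ge0}2^{-|j-k|/5}a_k .$$
Call a non-negative sequence $(b_j)$ \emph{slow} if $b_k\le2^{|j-k|/5}b_j$ for all $j,k$. Then $(c_j)$ is the least slow majorant of $(a_j)$. From $c_j^2\le\sum_k2^{-2|j-k|/5}a_k^2$ we get $\sum_jc_j^2\lesssim[u]^2<\infty$.

\medskip\noindent
\textit{Step 1: Differences.} Let $q\in\{2,4\}$. By Parseval's identity and \eqref{bernstein},
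\begin{equation}\label{diff}
\|\delta_hu\|_q\le\sum_{k\ge0}\|\Pi_k\delta_hu\|_q\lesssim\sum_{k\ge0}\min(1,2^k|h|)\,2^{-k/q}a_k .
\end{equation}
Splitting the sum where $2^k|h|$ passes $1$ shows that
\begin{equation}\label{geom}
\sum_{k\ge0}\min(1,2^k|h|)\,2^{-k\beta}\lesssim|h|^\beta\qquad\text{for }0<\beta<1 .
\end{equation}
Fix $j$ and put $r:=2^{-j}$. Insert $a_k\le c_j\big((2^kr)^{1/5}+(2^kr)^{-1/5}\big)$ into \eqref{diff} and use \eqref{geom} with $\beta=\frac1q\pm\frac15$. This gives
$$\|\delta_hu\|_q\lesssim c_j\,r^{1/q}\,(1+|h|/r)^{1/q+1/5}.$$
Both $\frac12+\frac15$ and $2(\frac14+\frac15)$ are less than $1$. Hence
\begin{equation}\label{averages}
\int_\R K_r(h)\|\delta_hu\|_2\,dh\lesssim r^{1/2}c_j,\qquad\int_\R K_r(h)\|\delta_hu\|_4^2\,dh\lesssim r^{1/2}c_j^2 .
\end{equation}

\medskip\noindent
\textit{Step 2: The normal part.} Still with $r=2^{-j}$, we have
$$g_j=-\partial_re^{-r\Lambda}u=-\int_\R\partial_rK_r(h)\,\delta_hu\,dh .$$
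By \eqref{chord}, $|Qg_j|\lesssim r^{-1}\int K_r(h)|\delta_hu|^2dh$. Minkowski's inequality and \eqref{averages} give
\begin{equation}\label{quadratic}
\|Qg_j\|_2\lesssim2^{j/2}c_j^2 .
\end{equation}
The second inequality in \eqref{chord} and $Q^2=Q$ show that
$$|PS_jQg_j|(x)\lesssim\int_\R K_r(h)\,|\delta_hu(x)|\,|Qg_j|(x+h)\,dh .$$
We integrate in $x$ and use Cauchy-Schwarz, \eqref{averages} and \eqref{quadratic} to obtain
\begin{equation}\label{cubic}
\|PS_jQg_j\|_1\lesssim c_j^3 .
\end{equation}

\medskip\noindent
\textit{Step 3: The tangential part.} Define
$$B:=\big\{\phi\in L^2(S^1;\R^n)\ \big|\ \|\phi\|_2\le\|f\|_2\big\},\qquad D_j:=\inf_{\phi\in B}\|Pg_j-\phi\|_1 .$$
The semigroup property gives $g_{j-1}=S_jg_j$ for $j\ge1$, and therefore
$$Pg_{j-1}=PS_j(Pg_j)+PS_jQg_j .$$
Here $S_j$ is convolution with a probability density and $P$ is pointwise an orthogonal projection. So $PS_j$ maps $B$ into itself and has norm at most $1$ on $L^1$. Together with \eqref{cubic}, this proves
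$$D_{j-1}\le D_j+Cc_j^3 .$$
As $j\to\infty$, we have $Pg_j\to Pg=f\in B$ in $L^1$, so $D_j\to0$. Consequently
\begin{equation}\label{tangential}
D_j\lesssim\sum_{k>j}c_k^3 .
\end{equation}

\medskip\noindent
\textit{Step 4: Absorption.} On the frequencies selected by $\Pi_j$, the symbol of $S_j\Lambda$ is at least $e^{-2}2^j$. Hence $a_j\lesssim2^{-j/2}\|\Pi_jg_j\|_2$. Write $g_j=\phi+Qg_j+(Pg_j-\phi)$ with $\phi\in B$, and apply the second inequality in \eqref{bernstein} to the last term. By \eqref{quadratic} and \eqref{tangential},
\begin{equation}\label{recursion}
a_j\lesssim2^{-j/2}\|f\|_2+c_j^2+\sum_{k>j}c_k^3 .
\end{equation}
The sequence $m_j:=\sup_{l\ge0}c_{j+l}$ is finite, slow and non-increasing. The last two terms in \eqref{recursion} add up to at most $m_j\big(c_j+\sum_{k>j}c_k^2\big)$, and the bracket tends to $0$. So there is $M=M(u,f)<\infty$ with
$$a_j\le M2^{-j/5}+\tfrac12m_j\qquad\text{for all }j\ge0 .$$
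The right-hand side is slow, so it dominates $c_j$. It is also non-increasing, so it dominates $m_j$. Therefore $c_j\le m_j\le2M2^{-j/5}$.

From here on, constants may depend on $u$ and $f$. Returning to \eqref{recursion}, we get $a_j\lesssim2^{-2j/5}$. Then \eqref{diff} and \eqref{geom} give $\|\delta_hu\|_4\lesssim|h|^{13/20}$. Since $u$ is bounded, Lemma \ref{normal} and Minkowski's inequality yield
$$\|\nu_u\|_2\lesssim\int_\R\|\delta_hu\|_4^2\,d\mu(h)\lesssim\int_\R\min\big(1,|h|^{13/10}\big)\frac{dh}{h^2}<\infty .$$
This completes the proof.
\end{proof}

\subsubsection{Energy Class Solutions: Application of the Regularity Lemma}

The following observation will be used for both uniqueness and existence.

\begin{lem}\label{noconc}
For every $u_0\in H^{1/2}(S^1;N)$ there are $R,\eta>0$ such that $e_R(v)\le\eps^2$ for all $v\in H^{1/2}$ with $E(v)\le E(u_0)$ and $\|v-u_0\|_2\le\eta$.
\end{lem}

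\begin{proof}
Choose $R$ with $e_R(u_0)\le\eps^2/4$. Suppose that $v_k\to u_0$ in $L^2$ and $E(v_k)\le E(u_0)$. Then $v_k\rightharpoonup u_0$ in $H^{1/2}$, so $[v_k-u_0]^2\le2[u_0]^2-2\langle v_k,u_0\rangle\to0$. Since $e_R^{1/2}$ is a seminorm bounded by $[\,\cdot\,]$, we get $e_R(v_k)\le\eps^2$ for large $k$. The claim follows by contradiction.
\end{proof}

\begin{prop}\label{uniqueness}
Let $u$ be a strong solution and $v$ an energy class solution on $[0,T]$, with $u(0)=v(0)$. Assume that $[v(t)]\le\eps$ for a.e.\ $t$, or that $E(v(t))$ is non-increasing. Then $u=v$.
\end{prop}

\begin{proof}
By \eqref{frozen} and Proposition \ref{regularity}, $v(t)\in H^1$ for a.e.\ $t$. Suppose that $e_R(v(t))\le\eps^2$ a.e.\ on some time interval, with $R$ fixed. Then \eqref{apriori} gives $\|v'\|_2^2\le2\|v_t\|_2^2+E(v)/R$ there, so $v$ is strong on that interval.

In the first case, this applies on $[0,T]$ with $R=2\pi$, and Lemma \ref{stability} gives $u=v$. In the second case, let $t_0$ be maximal such that $u=v$ on $[0,t_0]$, and suppose that $t_0<T$. Apply Lemma \ref{noconc} to $v(t_0)$. By continuity in $L^2$, $v$ is then strong on some $[t_0,t_1]$ with $t_1>t_0$. Lemma \ref{stability} gives $u=v$ there, a contradiction.
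\end{proof}

\subsection{Existence and Regularity of Solutions}

\subsubsection{Local Existence by Time Discretisation}

\begin{prop}\label{existence}
For every $u_0\in H^{1/2}(S^1;N)$, there is a strong solution of \eqref{flow} on some interval $[0,T]$ with $T>0$.
\end{prop}

\begin{proof}
Put $E_0:=E(u_0)$, take $R,\eta$ from Lemma \ref{noconc}, and choose $T>0$ with $2TE_0\le\eta^2$. For $m\in\mathbb N$, let $\tau:=T/m$ and $u^0:=u_0$. For $1\le k\le m$, let $u^k$ minimise
$$E(v)+\frac1{2\tau}\|v-u^{k-1}\|_2^2\qquad\text{among }v\in H^{1/2}(S^1;N).$$
A minimiser exists by (S1) and weak lower semicontinuity. Put $z^k:=(u^k-u^{k-1})/\tau$. Comparison with $v=u^{k-1}$ and summation give
\begin{equation}\label{discrete}
E(u^k)+\frac\tau2\sum_{i=1}^k\|z^i\|_2^2\le E_0 .
\end{equation}
By Cauchy-Schwarz, $\|u^k-u_0\|_2^2\le2k\tau E_0\le\eta^2$. Hence $e_R(u^k)\le\eps^2$.

For smooth $\varphi$, Taylor's formula gives $\pi_N(u^k+s\varphi)=u^k+sP(u^k)\varphi+O(s^2)$ in $H^{1/2}$. Indeed, the remainder is $s^2$ times a smooth function of $(s,u^k,\varphi)$. The Euler-Lagrange equation is therefore
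$$P(u^k)\Lambda u^k=-P(u^k)z^k .$$
Proposition \ref{regularity} shows that $u^k\in H^1$. By \eqref{apriori} and \eqref{discrete},
\begin{equation}\label{discreteh1}
\tau\sum_{k=1}^m\|\Lambda u^k\|_2^2\le(4+T/R)E_0 .
\end{equation}

Let $\bar u_\tau(t):=u^k$ for $t\in\,](k-1)\tau,k\tau]$, and let $u_\tau$ be the piecewise affine interpolant with $u_\tau(k\tau)=u^k$. Then
\begin{equation}\label{approx}
P(\bar u_\tau)\big(\partial_tu_\tau+\Lambda\bar u_\tau\big)=0\quad\text{a.e. in }[0,T]\times S^1 .
\end{equation}
By \eqref{discrete} and \eqref{discreteh1}, $\partial_tu_\tau$ and $\Lambda\bar u_\tau$ are bounded in $L^2([0,T]\times S^1)$. Moreover, $u_\tau(t)$ is uniformly bounded in $H^{1/2}$ and $\|u_\tau(t)-\bar u_\tau(t)\|_2^2\le2\tau E_0$. By (S1) and the Arzel\`a-Ascoli theorem, along a subsequence both $u_\tau(t)$ and $\bar u_\tau(t)$ converge in $L^2$, uniformly in $t$, to a map $u(t)$ with values in $N$, and $u(0)=u_0$.

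It follows that $\partial_tu_\tau\rightharpoonup u_t$, $\Lambda\bar u_\tau\rightharpoonup\Lambda u$ and $P(\bar u_\tau)\to P(u)$ in $L^2([0,T]\times S^1)$. Thus $u\in H^1([0,T]\times S^1;N)$, and \eqref{approx} passes to the limit. Since $P(u)u_t=u_t$, the limit equation is \eqref{frozen}.
\end{proof}

\subsubsection{Smoothness for Positive Times}

\begin{prop}\label{smooth}
A strong solution $u$ on $[0,T]$ is smooth on $]0,T]\times S^1$ and satisfies \eqref{energy}.
\end{prop}

\begin{proof}
Apply Lemma \ref{stability} to $u$ and its translate $u(t,x+h)$, divide by $h^2$, and let $h\to0$. For every $s$ with $u(s)\in H^1$, hence for a.e.\ $s$, we obtain
\begin{equation}\label{h1}
\|u'(t)\|_2^2\le\|u'(s)\|_2^2\,\exp\Big(C\int_s^t\big(1+\|u'\|_2^2\big)d\tau\Big),\qquad s\le t\le T .
\end{equation}
So $u\in L^\infty_{loc}(]0,T];H^1)$.

Suppose that $u\in L^\infty_{loc}(]0,T];H^\sigma)$ for some $\sigma\ge1$. By \eqref{gain} and (S3), $\nu_u\in L^\infty_{loc}(]0,T];H^{\sigma-1/2})$. Solving $u_t+\Lambda u=\nu_u$ for each Fourier coefficient gives
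$$u(t)=e^{-(t-s)\Lambda}u(s)+\int_s^te^{-(t-\tau)\Lambda}\nu_{u(\tau)}\,d\tau,\qquad0<s<t\le T .$$
The norm of $e^{-r\Lambda}:H^{\sigma-1/2}\to H^{\sigma+1/4}$ is at most $C(1+r^{-3/4})$, which is integrable at $r=0$. Hence $u\in L^\infty_{loc}(]0,T];H^{\sigma+1/4})$.

By induction, all spatial derivatives of $u$ are locally bounded for $t>0$. Time derivatives of all orders follow by differentiating $u_t=-P(u)\Lambda u$. Finally, for $t>0$,
$$\frac d{dt}E(u)=\int_{S^1}\Lambda u\cdot u_t\,dx=-\|u_t\|_2^2,$$
and $E(u(t))$ is continuous at $t=0$ by (S1).
\end{proof}

\subsubsection{Global Existence and the Existence Time}

Let $T^*>0$ be the supremum of all $T$ for which \eqref{flow} has a strong solution on $[0,T]$. By Lemma \ref{stability}, these solutions are restrictions of a single solution $u$ on $[0,T^*[$. Propositions \ref{smooth} and \ref{uniqueness} prove parts (i) and (ii) of Theorem \ref{main}. We claim that, for any fixed $R$,
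\begin{equation}\label{continuation}
e_R(u(t))\le\eps^2\ \text{ for all }t<T^*\quad\Longrightarrow\quad T^*=\infty .
\end{equation}
Indeed, if $T^*$ were finite, \eqref{apriori} and \eqref{energy} would give $u\in H^1([0,T^*]\times S^1)$. Then $u(T^*)\in H^{1/2}(S^1;N)$ by (S1). Attaching the solution of Proposition \ref{existence} with this datum would produce a strong solution on a longer interval.

If $[u_0]\le\eps$, then $e_{2\pi}(u(t))=[u(t)]^2\le\eps^2$ by \eqref{energy}, so $T^*=\infty$. Together with Proposition \ref{uniqueness}, this proves the existence and uniqueness statements in (iv).

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $I$ be an arc of length $R$ and $\chi:=\max(0,1-\dist(\cdot,I)/R)$. Then $|\delta_h\chi|\le\min(1,|h|/R)$, so $|d_{1/2}\chi|^2\le1/R$. We use the identity
$$\chi(x)\,\delta_hu_t(x)=\delta_h(\chi u_t)(x)-u_t(x+h)\,\delta_h\chi(x)$$
and substitute $(x,h)\mapsto(x+h,-h)$ in the contribution of its last term. For $t>0$, this gives
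$$\frac12\frac d{dt}\int_{S^1}\chi|d_{1/2}u|^2dx=\langle u,\chi u_t\rangle-\int_{S^1}\int_\R\delta_h\chi\;\delta_hu\cdot u_t\,d\mu\,dx\le R^{-1/2}[u]\,\|u_t\|_2,$$
because $\langle u,\chi u_t\rangle=-\int\chi|u_t|^2dx\le0$. The support of $\chi$ is covered by three arcs of length $R$. Integrating in time and using \eqref{energy}, we find
$$e_R(u(t))\le3e_R(u_0)+3E(u_0)\sqrt{t/R}.$$
If $e_R(u_0)\le\eps^2/6$ and $T^*<\eps^4R/(36E(u_0)^2)$, the right-hand side is at most $\eps^2$ for all $t<T^*$. This contradicts \eqref{continuation}.
\end{proof}

\subsection{Convergence of Solutions as $t\to+\infty$}

Let $[u_0]\le\eps$. We apply \eqref{apriori} with $R=2\pi$ and absorb its last term by means of $2E(u)\le\|u'\|_2^2$. This yields
$$2E(u)\le\|u'\|_2^2\le3\|u_t\|_2^2=-3\frac d{dt}E(u).$$
Hence $E(u(t))\le E(u_0)e^{-2t/3}$ and $\int_t^\infty\|u'\|_2^2\,d\tau\le3E(u(t))$. For $t\ge1$, we average \eqref{h1} over $s\in[t-1,t]$ and obtain
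$$\|u_t(t)\|_2^2\le\|u'(t)\|_2^2\lesssim\int_{t-1}^t\|u'(s)\|_2^2\,ds\lesssim e^{-2t/3}.$$
The bound on $u_t$ shows that $u(t)$ converges in $L^2$ at the rate $e^{-t/3}$. The bound on $u'$ shows that the limit is a constant $p\in N$ and that the same rate holds in $H^1$. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{Comparison of the Local Energies}

In \cite{wettstein}, concentration is measured with the density $|(-\Delta)^{1/4}u|^2$. The next lemma converts that condition into ours.

\begin{lem}
Let $u\in H^{1/2}(S^1;N)$ and $0<\rho,\theta\le1$. If $\int_J|\Lambda^{1/2}u|^2dx\le\eta$ for all arcs $J$ of length $\rho$, then $e_{\theta\rho}(u)\le C(\eta+\theta)$.
\end{lem}

\begin{proof}
Put $v:=\Lambda^{1/2}u$. The function $k_h(z):=(2\pi)^{-1/2}\big(|z+h|^{-1/2}-|z|^{-1/2}\big)$ is integrable on $\R$, and convolution with it has the symbol $(e^{ih\xi}-1)|\xi|^{-1/2}$. Hence $\delta_hu=k_h*v$.

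Let $I$ have length $\theta\rho$ and, without loss of generality, centre $0$. On $\R$, split $v=v_1+v_2$ with $v_1:=v\,1_{[-4\rho,4\rho]}$. Plancherel's theorem gives
$$\int_\R\int_\R|k_h*v_1|^2\,d\mu\,dx=\|v_1\|_{L^2(\R)}^2\le8\eta .$$
For $x\in I$ and $|h|\le\rho$, Cauchy-Schwarz on consecutive intervals of length $\rho$ gives
$$|k_h*v_2(x)|\lesssim|h|\sum_{m\ge4}(m\rho)^{-3/2}(\rho\eta)^{1/2}\lesssim\eta^{1/2}|h|/\rho .$$
So the range $|h|\le\rho$ contributes at most $C\eta$ to $\int_I|d_{1/2}u|^2dx$. Since $N$ is bounded, the range $|h|>\rho$ contributes at most $C\theta$.
\end{proof}

Fix $\eta$ and $\theta$, depending only on $N$, with $C(\eta+\theta)\le\eps^2/6$. Theorem \ref{main}(iii) then gives $T^*\ge c(N)\rho/E(u_0)^2$ whenever $\int_J|(-\Delta)^{1/4}u_0|^2dx\le\eta$ for all arcs $J$ of length $\rho$.

\end{document}
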